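\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{demo}{\noindent\textbf{Proof:}}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}\\}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\\[1mm]}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\Ng}{\mathfrak{N}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

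\begin{document}

\title{\bf Generic transversality of connecting orbits for the Seiberg--Witten flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Seiberg--Witten gradient flow on a closed Riemannian three-manifold, perturbed by a closed two-form. For any fixed metric and a generic two-form in a given cohomology class, we prove that the connecting orbits are transverse. Hence, on rational homology spheres and whenever there are no reducible solutions, the monopole Floer complexes can be defined without nonlocal perturbations. The proof combines an injectivity property of the orbits, observed at one point of the manifold, with a computation of Lie brackets for the equation read as a control system in a space variable.
\end{abstract}

\section{Introduction}

Let $Y$ be a closed, connected, oriented three-manifold with a smooth Riemannian metric and a spin$^c$ structure, and let $S$ be the spinor bundle. The inner products $\la\cdot,\cdot\ra$ are real. We write Clifford multiplication as $i\gamma$. In an oriented orthonormal frame, the matrices $\gamma_j=\gamma(e_j)$ are Hermitian, $\gamma_j^2=1$ and $\gamma_1\gamma_2=i\gamma_3$. We fix a spin$^c$ connection $B_0$ with Dirac operator $D_0$, and we set
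$$q(\Psi)=\tfrac12\sum_j\la\gamma_j\Psi,\Psi\ra\,e^j .$$

Given a closed two-form $\eta$ on $Y$, we consider the Seiberg--Witten flow
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_t b=-*(db+\eta)+q(\Psi),\\
\partial_t\Psi=-D_0\Psi+\gamma(b)\Psi ,
\end{array}\right.
\end{equation}
for a real one-form $b$ and a spinor $\Psi$. This is the downward gradient flow of the Chern--Simons--Dirac functional for the connection $B_0+ib$. The unperturbed equation corresponds to $\eta=\frac1{2i}F_{B_0^t}$, whose class is $-\pi c_1(S)$. A solution is {\em reducible} if $\Psi\equiv0$. Reducible equilibria exist if and only if $\eta$ is exact. To handle them, Kronheimer and Mrowka \cite{KM} blow up the locus $\Psi=0$. Their notions of nondegenerate equilibrium and of regular, or transverse, trajectory are recalled in Section \ref{sec-dyn}.

Spaces of forms carry the $C^\infty$ topology, and a set is {\em generic} if it contains a countable intersection of dense open sets. We prove the following theorem.

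\begin{theorem}\label{th-main}{\bf Generic transversality of connecting orbits}\\
Fix the metric, the spin$^c$ structure and a class $c\in H^2(Y;\RR)$. For a generic closed two-form $\eta$ in the class $c$:
\begin{itemize}
\item[i)] the irreducible equilibria of \eqref{eq} are nondegenerate, and every trajectory joining two of them is transverse;
\item[ii)] if $b_1(Y)=0$, all the equilibria of the blown-up flow are nondegenerate and all its moduli spaces of trajectories are regular.
\end{itemize}
\end{theorem}

Thus, if $c\neq0$ or $b_1(Y)=0$, the transversality hypotheses under which the monopole Floer complexes are built in \cite{KM} hold with the abstract perturbation $\mathfrak q=0$. The differentials then count solutions of the partial differential equation \eqref{eq} itself. In the remaining case, $c=0$ and $b_1(Y)>0$, the reducible equilibria form a torus for every $\eta$, so no two-form can make them nondegenerate.

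\head{Observation of an orbit at one point and Lie brackets.}
An orbit fails to be transverse when the adjoint of the linearized equation has a non-zero solution with suitable decay. Pairing this solution with $\Psi$ gives a time-dependent one-form $J$. Since $\eta$ does not depend on $t$, the Sard--Smale argument only shows that, generically,
\begin{equation}\label{eq-mean}
\int_\RR J(t,x)\,dt=0\qquad\text{for all }x\in Y .
\end{equation}
One needs $J=0$, and the difficulty is to remove the integral.

Brunovsk\'y, Joly and Raugel \cite{BJR} met the same difficulty for the equation $\partial_tu=\Delta u+f(x,u,\nabla u)$. They showed that, for most $x_0$, the curve $t\mapsto(u,\nabla u)(x_0,t)$ is somewhere one to one. A perturbation of $f$ can then act on the orbit near a single time. We follow their idea, with the following observable.

\begin{theorem}\label{th-1to1}{\bf Pointwise observation of connecting orbits}\\
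Let $\eta$ be arbitrary and let $(b,\Psi)$ be a connecting orbit (Definition \ref{def-orbit}). For $x\in Y$ and a unit vector $e\in T_xY$, set
$$r(t)=\tfrac12\la(1-\gamma(e))\Psi(t,x),\Psi(t,x)\ra,\qquad\kappa=(r\dot r)^2 .$$
For $x$ in a dense open set, $e$ in a non-empty open set depending on $x$, and $t_0$ outside a countable set, we have $\kappa(t_0)\neq0$ and
$$(\kappa,\dot\kappa)(t)=(\kappa,\dot\kappa)(t_0)\quad\Longrightarrow\quad t=t_0 .$$
\end{theorem}

There is a new obstacle. The nonlinearity $f$ may depend on the observed values, but $\eta$ does not depend on the unknown at all. We therefore read \eqref{eq} as an evolution equation in a space variable $z$, in which a primitive of $\eta$ acts as a control. We show that, generically, the adjoint solution annihilates all the iterated Lie brackets of this control system. Among these brackets we find perturbations which depend polynomially on $\kappa$ and $\dot\kappa$, and Theorem \ref{th-1to1} then applies.

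\head{Historical background: transversality in Floer theory.}
On a closed four-manifold, a generic two-form makes the irreducible monopoles regular \cite{Witten,KM94}. In Floer theory the perturbation must also be invariant under time translations. For instantons, Floer \cite{Floer} used holonomy perturbations, which are nonlocal. For monopoles, a generic $\eta$ is known to make the irreducible equilibria nondegenerate \cite{Fr96,Fr08}. For the connecting orbits, the constructions of Fr{\o}yshov \cite{Fr96,Fr08}, of Marcolli and Wang \cite{MW} and of Kronheimer and Mrowka add nonlocal terms to the equation. The closest result to ours is that of \cite[Section 15]{KM}: regularity is generic in a large Banach space of such ``tame'' perturbations. These terms are carried along even when the geometry dictates $\eta$, as in \cite{Taubes}, and they remain in use, see for instance \cite{Li}. The construction of \cite{Manolescu} avoids transversality altogether. As far as we know, it was an open question whether $\eta$ alone is enough.

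Several ingredients of the proof have earlier sources. Besides \cite{BJR}, injective points of connecting orbits are used in \cite{FHS} for Hamiltonian Floer theory. The link between generic controls and Lie brackets is known in finite dimension from the work of Sontag \cite{Sontag} and Coron \cite{Coron}; see also \cite{dPS}. Henry \cite{Henry} showed how to continue, when the Sard--Smale argument fails, by proving that the failure has infinite codimension. Feehan \cite{Feehan} used infinite codimension to replace holonomy perturbations by local ones for $PU(2)$ monopoles on closed four-manifolds.

\head{Plan of the article.}
Section \ref{sec-basic} presents the adjoint equation and the regularity of orbits. Section \ref{sec-dyn} recalls the dynamical notions and sets up the function spaces. The Lie brackets are computed in Section \ref{sec-lie}. In Section \ref{sec-1to1} we prove Theorem \ref{th-1to1} and apply it to the adjoint equation. Theorem \ref{th-main} is proved in Section \ref{sec-generic}, and Section \ref{sec-further} gives a localized version and two open problems. The appendix contains the transversality theorem that we use.

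\section{Some basic results on the Seiberg--Witten equations}\label{sec-basic}

\subsection{The equation and its adjoint}

Fix $\eta_0$ in the class $c$, with $\eta_0=0$ if $c=0$. Write $\eta=\eta_0-d\mu$ with $\mu\in\Omega^1(Y)$, and replace $b$ by $b+\mu$. This moves the parameter to the Dirac equation. By the Hodge decomposition and the Kuratowski--Ulam theorem, a property of $\eta$ which holds for generic $\mu$ holds for generic $\eta$.

On $Z=\RR\times Y$ we use the unknown $U=(a,\Psi)$, where $a=a_tdt+b$, and we set
$$\nabla_t=\partial_t+ia_t,\qquad D_\mu=D_0-\gamma(\mu),\qquad D=D_\mu-\gamma(b).$$
The operators $d$, $d^*$ and $*$ act on $Y$ unless they carry the index $Z$. The equation becomes
\begin{equation}\label{eq-F}
\Fc_\mu(U):=\big(\partial_tb-da_t+*(db+\eta_0)-q(\Psi),\ \nabla_t\Psi+D\Psi\big)=0 .
\end{equation}
It is invariant under the gauge transformations $(a,\Psi)\mapsto(a-d_Z\theta,e^{i\theta}\Psi)$, and it is equivalent to \eqref{eq} when $a_t=0$. Let $L$ be the linearization of $\Fc_\mu$ at $U$. For a time-dependent one-form $\omega$ and a spinor $\phi$, the formal adjoint equation $L^*\zeta=0$, $\zeta=(\omega,\phi)$, reads
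\begin{equation}\label{eq-adj}
\partial_t\omega=*d\omega-J,\qquad d^*\omega=\la i\Psi,\phi\ra,\qquad\nabla_t\phi=D\phi-\gamma(\omega)\Psi ,
\end{equation}
where $J=\sum_j\la\gamma_j\Psi,\phi\ra e^j$.

Two algebraic facts will be used several times. First, $q(\Psi)$ determines $\Psi$ up to a phase, and $|q(\Psi)|=\frac12|\Psi|^2$. Second,
\begin{equation}\label{eq-basis}
i\Psi,\ \gamma_1\Psi,\ \gamma_2\Psi,\ \gamma_3\Psi\ \text{ form a real orthogonal basis of $S$ wherever }\Psi\neq0 .
\end{equation}

\subsection{Analyticity in time and unique continuation}

\begin{defi}\label{def-orbit}
A {\bf connecting orbit} is a smooth non-constant solution of \eqref{eq-F} on $Z$, with $a_t=0$ and $\Psi\not\equiv0$, which converges exponentially, with all its derivatives, to equilibria $U_\pm$ as $t\to\pm\infty$.
\end{defi}

\begin{proposition}\label{prop-uc}
Let $U$ be a connecting orbit.
\begin{itemize}
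\item[i)] None of $\Psi$, $\partial_tU$, or a non-zero solution of \eqref{eq-adj} vanishes on a non-empty open subset of $Z$.
\item[ii)] For each $x\in Y$, the map $t\mapsto U(t,x)$ is real analytic.
\end{itemize}
\end{proposition}

\begin{demo}
Set $V=\partial_tU$. Then $LV=0$. Taking the divergence of the first component of \eqref{eq-F} gives $d^*\partial_tb=\la i\Psi,\partial_t\Psi\ra$. Together these equations have the form $PV=Q(U,V)$, where $Q$ is a bilinear bundle map and $P$ is a first-order operator, both independent of $t$. The symbol of $P$ is a restriction of that of the Dirac-type operator $d_Z^*\oplus d_Z^+\oplus(\partial_t+D_0)$, suitably normalized. The equations for $\Psi$ and $\zeta$ are also of Dirac type, so i) follows from Aronszajn's theorem \cite{Aronszajn}.

Let $x_n=\|\partial_t^nV\|_{L^2_3(Z)}$. The space $L^2_3(Z)$ is an algebra embedded in $C^0$. The elliptic estimate for $P$ and the Leibniz formula give
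$$x_{n+1}\leq\|\partial_t^nV\|_{L^2_4}\leq C\Big(x_n+\sum_{j=1}^n\binom nj x_{j-1}x_{n-j}\Big).$$
By induction $x_n\leq y^{(n+1)}(0)$, where $y''=C(y'+yy')$, $y(0)=0$ and $y'(0)=x_0$. Since $y$ is analytic, $x_n\leq C_1^{n+1}n!$ for some $C_1$. This proves ii).
\end{demo}

\section{The gradient flow and its connecting orbits}\label{sec-dyn}

\subsection{Equilibria and nondegeneracy}

At an equilibrium, the operator $L$ completed by the Coulomb gauge condition has the form $\partial_t+H$, where the extended Hessian $H$ is self-adjoint and elliptic on $Y$. An irreducible equilibrium is {\bf nondegenerate} if $H$ is invertible. The implicit function theorem then continues it to a smooth family $U(\mu)$, which contains all the nearby equilibria up to small gauge transformations.

If $b_1(Y)=0$, the only reducible equilibrium up to gauge is $U=0$. The equilibria of the blown-up flow above it are the unit eigenvectors of $D_\mu$. They are nondegenerate when the eigenvalues are simple and non-zero \cite[Section 12.2]{KM}.

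\begin{proposition}\label{prop-nondeg}
For generic $\mu$, all the irreducible equilibria are nondegenerate, and all the eigenvalues of $D_\mu$ are simple and non-zero.
\end{proposition}

\begin{demo}
The first statement is due to Fr{\o}yshov \cite[Section 8.1]{Fr08}. The second follows from a classical argument. The condition is open for the eigenvalues in a compact interval, so it is enough to split a multiple eigenvalue and to move a simple one. Note that $\la\gamma(\hat\mu)\psi,\psi\ra=2\la\hat\mu,q(\psi)\ra$. Thus the direction $\hat\mu=q(\psi)$ moves a simple eigenvalue with eigenvector $\psi$.

If no direction splits a multiple eigenvalue at first order, then $q(\psi)$ is the same for all the unit vectors of the eigenspace. Apply this to a unitary pair $\psi_1,\psi_2$ and to $(\psi_1+\psi_2)/\sqrt2$ and $(\psi_1+i\psi_2)/\sqrt2$. At a point where $\psi_1\neq0$, we get $\psi_2=e^{i\theta}\psi_1$ with $\cos\theta=\sin\theta=0$, which is impossible.
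\end{demo}

\subsection{Transversality of connecting orbits}

In the blown-up flow, one writes $\Psi=s\psi$ with $s(t)\geq0$ and $\|\psi(t)\|_{L^2(Y)}=1$. The spinor equation is replaced by
$$\dot s+\Lambda s=0,\qquad\nabla_t\psi+(D-\Lambda)\psi=0,\qquad\text{where }\Lambda=\la D\psi,\psi\ra_{L^2(Y)} .$$
We take the following facts and definitions from \cite[Sections 13 and 14]{KM}. Consider a trajectory joining two nondegenerate equilibria.
\begin{itemize}
\item In the gauge $a_t=0$, the triple $(b,s,\psi)$ converges exponentially with all its derivatives, and either $s>0$ or $s\equiv0$. If $s>0$ and a limit is reducible, then $s=e^{-(\lambda_\pm+o(1))|t|}$ on that end, for some $\lambda_\pm>0$.
\item The gauge-fixed linearization is a Fredholm operator from $L^2_1$ to $L^2$.
\item If $s>0$, the trajectory is {\bf regular}, or {\bf transverse}, when the linearization of the equations is onto. Constant trajectories have this property. If $s\equiv0$, the trajectory is regular when the linearization with $s$ frozen at $0$ is onto.
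\end{itemize}

We shall twice use the following standard remark. If an operator stays Fredholm while a weight varies monotonically, then its kernel and cokernel do not change. Indeed, the index is constant, and any change in either space would move it in the same direction.

\begin{proposition}\label{prop-coker}
Consider a trajectory joining two nondegenerate equilibria.
\begin{itemize}
\item[i)] If $s>0$ and the trajectory is not transverse, then \eqref{eq-adj} has a non-zero solution such that $e^{\eps_0|t|}(\omega,s\phi)\in L^2(Z)$ for some $\eps_0>0$.
\item[ii)] If $s\equiv0$ and $b_1(Y)=0$, the trajectory is regular.
\end{itemize}
\end{proposition}

\begin{demo}
For i), let $(\omega,\sigma,\chi)\neq0$ be orthogonal to the range of the linearized equations for $(b,s,\psi)$, with $\chi(t)\perp\psi(t)$. By the remark, it still belongs to $L^2$ after multiplication by a small exponential weight. The spinor component of $\Fc_\mu$ is $\psi$ times the equation for $s$ plus $s$ times the equation for $\psi$. Hence $(\omega,\sigma\psi+\chi/s)$ is the required solution.

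Statement ii) is the situation of \cite[Section 14.6]{KM}. The form $b$ solves $\partial_tb=-*db$ and converges at both ends, so we may assume that $b=0$. An element $(\omega,\chi)$ of the cokernel satisfies $\partial_t\chi=(D_\mu-\Lambda)\chi$. Since $\dot\Lambda=-2\|(D_\mu-\Lambda)\psi\|^2\leq0$, each non-zero spectral component of $\chi$ has a log-convex norm and is not square integrable. Thus $\chi=0$. Then $\partial_t\omega=*d\omega$ with $\omega\in L^2$, so $\omega=0$.
\end{demo}

\subsection{Weighted spaces}

A {\bf setting} consists of an open set $\Oc\subset\Omega^1(Y)$, two smooth families of equilibria $U_\pm(\mu)$, $\mu\in\Oc$, and positive exponents $\eps$ and $\nu_\pm$. Each end is of one of two types.
\begin{itemize}
\item At an {\em irreducible end}, $U_\pm(\mu)$ is irreducible and the eigenvalues of its extended Hessian have modulus larger than $4\eps$.
\item At a {\em reducible end}, $b_1(Y)=0$ and $U_\pm(\mu)=0$. Moreover, $\eps\leq\nu_\pm$, the number $\nu_\pm$ is not an eigenvalue of $D_\mu$ or $-D_\mu$, and $\eps$ is smaller than the modulus of every non-zero eigenvalue of $*d$.
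\end{itemize}
We use three scales of spaces of pairs (form, spinor). Their elements belong to $L^2_k(Z)$ after multiplication by weights which are exponential in $|t|$ on each end, with the following exponents:
$$\begin{array}{c|cc}
&\text{irreducible end}&\text{reducible end}\\ \hline
\Xc_k&(\eps,\eps)&(\eps,\nu_\pm)\\
\Vc_k&(-\eps,-\eps)&(\eps,\nu_\pm)\\
\Yc_k&(\eps,\eps)&(-\eps,-\nu_\pm)
\end{array}$$
Scalar components are weighted like forms. Note that $\Xc_k\subset\Vc_k$ and that $\Vc_0$ and $\Yc_0$ are dual to each other.

Let $U_{\rm ref}(\mu)$ interpolate between $U_-(\mu)$ and $U_+(\mu)$ by fixed cut-off functions of $t$, and write $U=U_{\rm ref}(\mu)+\xi$. For large $k$, the expressions $\Fc_\mu(U)\in\Xc_{k-1}$ and $L^*\zeta\in\Yc_{k-1}$ are smooth functions of $(\mu,\xi,\zeta)\in C^k\times\Xc_k\times\Yc_k$. We set
$$\Mc=\Big\{(\mu,\xi,\zeta)\in\Oc\times\bigcap_k\Xc_k\times\bigcap_k\Yc_k\ \Big|\ \Fc_\mu(U)=0,\ L^*\zeta=0\Big\}.$$
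This is a separable metrizable space.

\begin{proposition}\label{prop-settings}
There is a countable family of settings with the following property. Any non-transverse connecting orbit with nondegenerate limits gives, after a gauge transformation, a point $(\mu,\xi,\zeta)\in\Mc$ with $\zeta\neq0$ in one of these settings.
\end{proposition}

\begin{demo}
Take $\zeta$ and $\eps_0$ from Proposition \ref{prop-coker}. At a reducible end, choose a positive rational $\nu_\pm\in(\lambda_\pm-\eps_0,\lambda_\pm)$ outside the spectra of $\pm D_\mu$. Then choose a small rational $\eps$. The orbit approaches its limits at the rates required by $\Xc_k$. Also $\zeta\in\Yc_0$, so $\zeta\in\Yc_k$ by elliptic regularity.

For given exponents, each admissible triple $(\mu,U_-,U_+)$ has a neighborhood which is described by one setting, up to gauge transformations $e^{i\theta_\pm}$ of the limits. Countably many such neighborhoods suffice. We extend $\theta_\pm$ to $Z$ with cut-off functions of $t$.
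\end{demo}

Let $\tau(t)$ be smooth and equal to $|t|$ for $|t|\geq1$. At a point of $\Mc$ we define the gauge-fixing operator
$$\Gc(\hat a,\hat\Psi)=-e^{-2\eps\tau}d_Z^*(e^{2\eps\tau}\hat a)+\la i\Psi,\hat\Psi\ra .$$

\begin{proposition}\label{prop-fredholm}
Let $(\mu_0,\xi_0,\zeta_0)\in\Mc$.
\begin{itemize}
\item[i)] For large $k$, every $(\mu,\xi)$ close to $(\mu_0,\xi_0)$ in $C^k\times\Xc_k$ is brought into the slice $\Gc(\xi-\xi_0)=0$ by a small gauge transformation. Restricting $L$ to $\ker\Gc$ does not change its range.
\item[ii)] For $k\geq1$, the operator $\Gc\oplus L:\Xc_k\to\Xc_{k-1}$ is Fredholm, and $L^*:\Yc_k\to\Yc_{k-1}$ has closed range and finite-dimensional kernel.
\item[iii)] This kernel lies in $\bigcap_j\Yc_j$ and is the annihilator of $L\Xc_k$.
\end{itemize}
\end{proposition}

\begin{demo}
We have
$$\Gc(-d_Z\theta,i\theta\Psi)=e^{-2\eps\tau}d_Z^*e^{2\eps\tau}d_Z\theta+|\Psi|^2\theta .$$
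This operator is an isomorphism between the scalar Sobolev spaces with weight $e^{\eps\tau}$, by the Lax--Milgram lemma and the inequality $\|e^{\eps\tau}\theta\|_{L^2}\leq C\|e^{\eps\tau}\partial_t\theta\|_{L^2}$. Statement i) follows by the implicit function theorem.

After conjugation by the weights, $\Gc\oplus L$ is asymptotic to an operator $\partial_t+H'$ on each end. It is Fredholm if both operators $H'$ are self-adjoint and invertible \cite{LM}. At an irreducible end, $H'$ is within $3\eps$ of the extended Hessian, for any exponent in $[-\eps,\eps]$. At a reducible end, the terms which couple forms and spinors tend to zero, because $\Psi$ decays at the rate $\nu_\pm\geq\eps$. At $t=+\infty$, say, $H'$ is then the direct sum of $D_\mu-\nu_+$ and
$$\begin{pmatrix}\eps&-d^*\\-d&*d-\eps\end{pmatrix}.$$
The eigenvalues of this matrix have the form $\pm(\eps^2+\lambda)^{1/2}$, with $\lambda$ in the spectrum of the scalar Laplacian, or $\lambda-\eps$, with $\lambda$ in the spectrum of $*d$. None of them is zero.

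So $\Gc\oplus L$ is Fredholm on $\Xc_k$, on $\Vc_k$ and for the intermediate weights, always with the same cokernel. Its formal adjoint is Fredholm on $\Yc_k$, and $L^*$ is the restriction of this adjoint to the elements with zero scalar component. This gives ii) and iii).
\end{demo}

\section{Lie brackets for the equation in a space variable}\label{sec-lie}

\subsection{The control system}

A {\bf chart} is an open set $\Sigma\times I\subset Y$ obtained by following the normal geodesics from a small disc $\Sigma$, with arc length $z\in I$. It comes with an oriented orthonormal frame such that $e_3=\partial_z$, and with a trivialization $\Psi=(u,v)$ of $S$ in which
$$\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\gamma_3=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.$$
We write $B_0=d+\Gamma+ia_0$, where $\Gamma$ takes values in $\mathfrak{su}(2)$, and we choose the phase of the trivialization so that $a_0(e_3)=0$. Any unit vector of $TY$ is the value of $e_1$ in some chart. We have
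$$q_1=\tfrac12(|u|^2-|v|^2),\qquad q_2={\rm Re}(\bar uv),\qquad q_3={\rm Im}(\bar uv).$$
We set $\nabla_j=e_j+i(a+a_0)(e_j)$ for $j=1,2$, and
$$K_0=i\gamma_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K_1=-i\gamma_2,\qquad K_2=i\gamma_1 .$$

In the gauge $a(e_3)=0$, we view $U$ as a function of $z$ with values in the pairs (one-form, spinor) on $\RR\times\Sigma$. Solving \eqref{eq-F} for the $z$-derivatives, we find
\begin{equation}\label{eq-control}
\Fc_\mu(U)=\Ac\big(\partial_zU-X(U)-C_\mu(U)\big),
\end{equation}
where $\Ac(\hat a,\hat\Psi)=(-\hat a_te^3+*(e^3\wedge\hat b),K_0\hat\Psi)$ is the symbol of $L$ at $dz$. With the notation $T_M(U)=(0,M\Psi)$ for a matrix function $M$ on $\Sigma\times I$, the {\bf control} is
$$C_\mu=T_M,\qquad M=\mu(e_1)\gamma_2-\mu(e_2)\gamma_1-i\mu(e_3).$$
The drift is $X=X_0+X_1$, with
\begin{equation}\label{eq-drift}
\begin{aligned}
X_0&=\big(X^\flat(a)-q_3\,dt,\ h\Psi+K_0\delta_0\Psi\big),\\
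X_1&=\big(q_2e^1-q_1e^2,\ K_1\delta_1\Psi+K_2\delta_2\Psi\big).
\end{aligned}
\end{equation}
Here $X^\flat$ is an affine function of $d_Za$ which does not involve $\Psi$, and
$$\delta_0=\nabla_t+h_0,\qquad\delta_1=\nabla_1+h_1,\qquad\delta_2=\nabla_2+h_2 .$$
The functions $h,h_0,h_1,h_2$ on $\Sigma\times I$ come from $\Gamma$. They are real, because the matrix $i\gamma_3\sum_ji\gamma_j\Gamma(e_j)$ lies in the real algebra spanned by $1,K_0,K_1,K_2$.

A {\bf field} is a gauge equivariant expression $W(z,U)$, with values in the pairs (one-form, spinor) on $\RR\times\Sigma$, which is polynomial in the curvature of $a$, in $\Psi$, in $\bar\Psi$ and in their covariant derivatives along $\RR\times\Sigma$. Its coefficients are smooth functions on $\Sigma\times I$, independent of $t$. Denoting by $W'$ the differential with respect to $U$, we set
$$[V,W]=W'V-V'W,\qquad\Dc W=\partial_zW+[X,W].$$
Fields form a Lie algebra, and $\Dc$ is a derivation of it. Let $\Lg_1$ be the space of the controls with compact support in the chart. Let $\Lg_{n+1}$ be spanned by $W$, $\Dc W$ and $[C,W]$, where $W\in\Lg_n$ and $C$ is any control. Finally, let $\Lg=\bigcup_n\Lg_n$. These spaces do not depend on $\mu$. By induction, each $W\in\Lg$ has compact support in the chart, and each of its monomials contains a spinor factor.

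For $W\in\Lg$ we define the gauge invariant function
$$R_W(z)=\int_{\RR\times\Sigma\times\{z\}}\la\zeta,\Ac W(z,U)\ra .$$
For example, $\Ac C_{\hat\mu}=(0,\gamma(\hat\mu)\Psi)$, so that $R_{C_{\hat\mu}}$ is the integral of $\la\hat\mu,J\ra$ over the slice.

\begin{proposition}\label{prop-R}
Let $W\in\Lg$. For large $k$, $R_W\in L^2(I)$ is a smooth function of $(\mu,\xi,\zeta)\in C^k\times\Xc_k\times\Yc_k$. At a point of $\Mc$,
\begin{equation}\label{eq-green}
\frac d{dz}R_W=R_{\Dc W+[C_\mu,W]},
\end{equation}
and the variation $\hat R_W$ caused by variations $\hat U$ and $\hat\zeta$ satisfies
\begin{equation}\label{eq-H1}
\|\hat R_W\|_{H^1(I)}\leq C\big(\|\hat U\|_{\Vc_1}+\|\hat\zeta\|_{\Yc_1}\big).
\end{equation}
\end{proposition}

\begin{demo}
Each monomial of $W(U)$ has a spinor factor and its other factors are bounded. So $W(U)$ satisfies the bounds defining $\Vc_0$ on each slice. This gives the convergence of the integral and its smoothness.

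At a point of $\Mc$, the coefficients of $W'(U)$ and their derivatives remain bounded after conjugation by the weights of $\Vc$. The only entries to check are those sending forms to spinors at a reducible end, and they contain a spinor factor. Integrating by parts along the slice, we obtain
$$\hat R_W(z)=\int_{\RR\times\Sigma\times\{z\}}\la\hat\zeta,\Xi_1\ra+\la\hat U,\Xi_2\ra .$$
On each slice, $\Xi_1$ and $\partial_z\Xi_1$ satisfy the bounds of $\Vc_0$, while $\Xi_2$ and $\partial_z\Xi_2$ satisfy those of $\Yc_0$, uniformly in $z$. The Cauchy--Schwarz inequality gives \eqref{eq-H1}.

For \eqref{eq-green}, we pass to the gauge $a(e_3)=0$ and put $\hat U(z)=W(z,U(z))$. By \eqref{eq-control},
$$L\hat U=\Ac\big(\partial_z\hat U-(X+C_\mu)'\hat U\big)=\Ac\big(\Dc W+[C_\mu,W]\big).$$
Since $L^*\zeta=0$, Green's formula between two slices gives the result.
\end{demo}

\subsection{Construction of nonlinear perturbations}

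We write $(\vartheta\,;w_1,w_2)$ for a field with form part $\vartheta$ and spinor part $(w_1,w_2)$. We set $r=|v|^2$ and $\kappa=(r\dot r)^2$, where the dot stands for $\partial_t$. These are the functions of Theorem \ref{th-1to1} for $e=e_1$. The following proposition is the main computation of the paper.

\begin{proposition}\label{prop-lie}
For any real polynomial $P$ in two variables and any real function $\alpha\in C_c^\infty(\Sigma\times I)$, the field $(0\,;\alpha P(\kappa,\kappa\dot\kappa)v,0)$ belongs to $\Lg$.
\end{proposition}

\begin{demo}
A {\em word} is a polynomial $w$, with real coefficients, in the $\nabla_t^jv$ and their conjugates, which transforms like $v$ under gauge transformations. Let $\ag$ be the vector space of the words $w$ such that $(0\,;\alpha w,0)\in\Lg$ for all $\alpha$.

\step{First step: separating the terms of the drift}
Let $\Ng$ be the Lie algebra of the fields $V$ such that $[V,\Lg]\subset\Lg$. It contains the controls, and it is stable under the derivation $\Dc$. Hence $\Lg\subset\Ng$, and $\Lg$ is a Lie algebra.

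We have $[T_M,T_N]=T_{NM-MN}$, and $\gamma_1,\gamma_2$ generate $\mathfrak{sl}_2(\RR)$. So $T_M\in\Ng$ for each real traceless matrix function $M$, and $T_M\in\Lg$ if $M$ has compact support. In particular $v\in\ag$. If $M$ is constant, then $[T_M,X]=-\Dc T_M\in\Ng$.

We have $[K_1,K_0]=2K_2$ and $[K_2,K_0]=-2K_1$. The derivatives of $q_1,q_2,q_3$ along $T_{K_0}$ are $2q_2,-2q_1,0$. Setting
$$X_2=\big(q_1e^1+q_2e^2,\ K_1\delta_2\Psi-K_2\delta_1\Psi\big),$$
we deduce from \eqref{eq-drift} that
$$[T_{K_0},X_0]=0,\qquad[T_{K_0},X_1]=-2X_2,\qquad[T_{K_0},X_2]=2X_1 .$$
Thus $X_1,X_2\in\Ng$. Consequently $[T_M,X_j]\in\Ng$ for $j=0,1,2$ and each constant $M\in\mathfrak{sl}_2(\RR)$.

\step{Second step: the words $\nabla_tv$ and $rv$}
Let $N_\alpha=(0\,;\alpha v,0)$. The fields $Y^j_\alpha=[N_\alpha,[N_1,X_j]]$ belong to $\Lg$. If the spinor part of $X_j$ is given by the matrix of operators $(p_{lm})$, then that of $Y^j_\alpha$ is $(-p_{21}(\alpha v)-\alpha p_{21}v,\,0)$. The entries $p_{21}$ are $-\delta_0$, $-i\delta_1$ and $-i\delta_2$ respectively. In the form part, only $q_1$ is quadratic in $u$ and survives the two derivatives. We obtain
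\begin{align*}
Y^0_\alpha&=(0\,;\,2\alpha\nabla_tv+2\alpha h_0v,\,0),\\
Y^1_\alpha&=(-\alpha re^2\,;\,2i\alpha\nabla_1v+g_1v,\,0),\\
Y^2_\beta&=(\beta re^1\,;\,2i\beta\nabla_2v+g_2v,\,0),
\end{align*}
where $g_1$ and $g_2$ are functions on $\Sigma\times I$. Since $h_0$ is real, the first line shows that $\nabla_tv\in\ag$.

The last two fields do not involve $u$ and do not move $v$. In their bracket, only the variation of the connection in $\nabla_1$ and $\nabla_2$ contributes:
$$[Y^1_\alpha,Y^2_\beta]=\big(0\,;\,2i\beta(-i\alpha r)v-2i\alpha(i\beta r)v,\,0\big)=(0\,;\,4\alpha\beta rv,\,0).$$
Taking $\beta=1$ on the support of $\alpha$, we get $rv\in\ag$.

\step{Third step: a product on $\ag$}
Let $\ell_w$ be the linearization of the word $w$ with respect to $v$. It is a real-linear differential operator in $t$ alone. Let $w,\tilde w\in\ag$. The field $(0\,;0,u)$ belongs to $\Ng$, and its bracket with $(0\,;\alpha w,0)$ is $(0\,;\alpha\ell_wu,-\alpha w)$. The bracket of this last field with $(0\,;\beta\tilde w,0)$ is $-(0\,;\alpha\beta\,w\circ\tilde w,0)$, where
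$$w\circ\tilde w=\ell_w\tilde w+\ell_{\tilde w}w .$$
So $\ag$ is stable under $\circ$. Since $w\circ\nabla_tv=2\nabla_tw$, it is stable under $\nabla_t$.

Put $pw=\la v,w\ra v$, so that $p^2=rp$. The linearization of $r^kv$ is the pointwise operator $m_k=r^k+2kr^{k-1}p$. We find $(r^kv)\circ(rv)=(2k+4)r^{k+1}v$, so $r^kv\in\ag$ for all $k$. As $\ell_{\nabla_tw}=\nabla_t\ell_w$, we also have
$$\nabla_t(w\circ r^kv)-(\nabla_tw)\circ r^kv=[\nabla_t,m_k]w .$$
Hence $\ag$ is stable under the operators $B_k=\frac1k[\nabla_t,m_k]$.

\step{Fourth step: scalar multipliers}
With $A=2\dot rp$, differentiating $m_2$ and $m_3$ gives $B_2=rB_1+A$ and $B_3=r^2B_1+2rA$. Therefore
$$B_2^2-\tfrac12(B_1B_3+B_3B_1)=A^2=4r\dot r^2p ,$$
and $\ag$ is stable under $G=r\dot r^2p$. For a real gauge invariant polynomial $f$,
$$G(fv)=\kappa fv,\qquad G\nabla_t(fv)=\big(\kappa\dot f+\tfrac12r\dot r^3f\big)v .$$
It follows that $(G\nabla_tG-G^2\nabla_t)(fv)=\kappa\dot\kappa fv$. Thus $fv\in\ag$ implies $\kappa fv\in\ag$ and $\kappa\dot\kappa fv\in\ag$. Starting from $f=1$, we obtain all the polynomials in $\kappa$ and $\kappa\dot\kappa$.
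\end{demo}

\section{One-to-one properties for connecting orbits}\label{sec-1to1}

\subsection{Proof of Theorem \ref{th-1to1}}

Consider the open set of the points $x$ such that $t\mapsto q(\Psi(t,x))$ is not constant. We first show that it is dense. Otherwise, $q(\Psi)$ is independent of $t$ on $\RR\times O$ for some ball $O$. By Proposition \ref{prop-uc}, we may shrink $O$ so that $\Psi$ does not vanish there. After a gauge transformation on $\RR\times O$, the spinor $\Psi$ is independent of $t$, and the Dirac equation becomes
$$(ia_t-\gamma(b))\Psi=-D_\mu\Psi .$$
By \eqref{eq-basis}, $a$ is independent of $t$ as well. So the gauge invariant quantities $|\partial_tb-da_t|$ and $|\nabla_t\Psi|$ are constant in time. They tend to zero, hence they vanish. In the original gauge this means $\partial_tU=0$ on $\RR\times O$, which contradicts Proposition \ref{prop-uc}.

Let $x$ be in this dense set. Since $r=|q|-q(e)$, the function $r$ is not constant for at least one unit vector $e$, and therefore for an open set of them. For such an $e$, the function $\kappa$ is analytic by Proposition \ref{prop-uc}, is not identically zero, and tends to zero at $\pm\infty$. In particular $\kappa$ is not periodic, and the zeros of $\kappa\dot\kappa$ are isolated.

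Let $I_1\neq I_2$ be two components of $\{\dot\kappa\neq0\}$. On the interval of the $t\in I_1$ such that $\kappa(t)\in\kappa(I_2)$, there is an analytic function $\sigma$ with values in $I_2$ such that $\kappa(\sigma(t))=\kappa(t)$. The equality $\dot\kappa(\sigma(t))=\dot\kappa(t)$ is equivalent to $\dot\sigma(t)=1$. If it held for uncountably many $t$, then $\sigma$ would be a non-trivial translation and $\kappa$ would be periodic. There are countably many pairs $(I_1,I_2)$, so the theorem follows. \hfill$\square$

\subsection{Application to the adjoint equation}

\begin{proposition}\label{prop-vanish}
Let $(\mu,\xi,\zeta)\in\Mc$, where $U$ is gauge equivalent to a connecting orbit. Let $O\subset Y$ be open and non-empty. If $R_W=0$ for all $W\in\Lg$ in all the charts contained in $O$, then $\zeta=0$.
\end{proposition}

\begin{demo}
Shrinking $O$, we may assume that Theorem \ref{th-1to1} applies at each of its points. Take $x\in O$, a vector $e$ given by this theorem, and a chart with $e_1(x)=e$. Note that $\sup_Y|\Psi||\phi|$ is integrable in $t$, and that $\Ac(0\,;w,0)=(0\,;0,-w)$. Since $\alpha$ is arbitrary in Proposition \ref{prop-lie}, we get
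\begin{equation}\label{eq-moments}
\int_\RR P(\kappa,\kappa\dot\kappa)\,\rho\,dt=0,\qquad\text{where }\rho(t)=\big(\la\Psi,\phi\ra-J(e)\big)(t,x).
\end{equation}
The curve $\Upsilon=(\kappa,\kappa\dot\kappa)$ is bounded, so \eqref{eq-moments} extends to all continuous $P$.

Let $t_0$ be as in Theorem \ref{th-1to1}. The value $\Upsilon(t_0)\neq0$ is taken only at $t_0$, and $\Upsilon$ tends to zero at infinity. Hence there is a continuous $P\geq0$ such that $P\circ\Upsilon$ is positive at $t_0$ and is supported in an arbitrarily small neighborhood of $t_0$. Therefore $\rho(t_0)=0$. Such times are dense, so $\rho\equiv0$. An affine function of $e$ which vanishes on an open subset of the sphere is zero. We conclude that $J=0$ on $\RR\times O$.

On this set, \eqref{eq-adj} gives $\partial_td^*\omega=0$. So $\la i\Psi,\phi\ra=d^*\omega$ is independent of $t$ and integrable in $t$, and it vanishes. By \eqref{eq-basis} and Proposition \ref{prop-uc}, $\phi=0$ on $\RR\times O$. The last equation of \eqref{eq-adj} then gives $\omega=0$ there. By unique continuation, $\zeta=0$.
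\end{demo}

\section{Generic transversality of connecting orbits}\label{sec-generic}

\subsection{Generic vanishing of the brackets}

We fix a setting. A subset of $\Mc$ is {\em negligible} if its projection to $\Oc$ is meagre. By the Lindel\"of property, a set is negligible as soon as this is true near each of its points. Let $\Mc_n$ be the set of the points of $\Mc$ at which $R_W=0$ for all $W\in\Lg_n$ in all the charts. In particular, $\Mc_1$ is defined by \eqref{eq-mean}. These conditions are gauge invariant, so we may work in the slices of Proposition \ref{prop-fredholm}.

\begin{proposition}\label{prop-first}
The set $\Mc\setminus\Mc_1$ is negligible.
\end{proposition}

\begin{demo}
At a solution $(\mu,U)$, let $E$ be the space of the $\zeta\in\ker L^*$ which satisfy \eqref{eq-mean}. The derivative of $\Fc_\mu(U_{\rm ref}(\mu)+\xi)$ in a direction $\hat\mu$ is $L\hat U_{\rm ref}-(0,\gamma(\hat\mu)\Psi)$. Since $\hat U_{\rm ref}\in\Vc_1$, its pairing with $\zeta\in\ker L^*$ equals $-\int_Z\la\hat\mu,J\ra$. So $E$ is the annihilator of the range of the full differential.

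It is enough to consider the solutions with $\dim E=m$ for a fixed $m$, near one of them. We choose smooth forms $\mu_1,\dots,\mu_l$ and a space $N\subset\Xc_{k-1}$ of dimension $m$, such that $N$ and the derivatives in the directions $\mu_j$ span a complement of the range of $L$. For $\xi$ in the slice and $n\in N$, we set
$$\Phi(\mu,\xi,n)=\Fc_\mu(U_{\rm ref}(\mu)+\xi)+n .$$
This map is Fredholm in $(\xi,n)$. For each nearby $\mu$, the map
$$(\sigma,\xi,n)\longmapsto\Phi\Big(\mu+\sum_j\sigma_j\mu_j,\xi,n\Big)$$
is a submersion on a fixed neighborhood, and its zeros form a smooth finite-dimensional manifold. By Sard's theorem, for almost all small $\sigma$, the differential $D_{(\xi,n)}\Phi$ is onto at all these zeros.

By Theorem \ref{th-app}\,i), the parameters for which surjectivity fails at some zero in a fixed small closed ball form a closed set. We have just seen that this set has empty interior. For the other parameters, $\dim\ker L^*\leq m$ at all the nearby solutions. So $\ker L^*=E$ at those for which $\dim E=m$.
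\end{demo}

\begin{proposition}\label{prop-next}
For each $n\geq1$, the set $\Mc_n\setminus\Mc_{n+1}$ is negligible.
\end{proposition}

\begin{demo}
Let $(\mu_0,\xi_0,\zeta_0)\in\Mc_n\setminus\Mc_{n+1}$.

\step{First step: an overdetermined system}
By \eqref{eq-green}, $R_{\Dc W}=-R_{[C_\mu,W]}$ on $\Mc_n$ for all $W\in\Lg_n$. So there are a chart, a field $W\in\Lg_n$ and a form $\mu_1$ such that $\varrho=R_{[C_{\mu_1},W]}$ is not identically zero at our point. As $W$ has compact support, we may take $\mu_1$ compactly supported in the chart. Let $I_0\subset I$ be an open interval on which $|\varrho|$ is bounded from below by a positive constant. For large $k$, we consider
$$\Phi(\mu,\xi,\zeta)=\big(\Gc(\xi-\xi_0),\ \Fc_\mu(U),\ L^*\zeta,\ R_{\Dc W+[C_\mu,W]}\big).$$
It is a smooth map from a neighborhood of our point in $C^k\times\Xc_k\times\Yc_k$ to $\Xc_{k-1}\times\Yc_{k-1}\times L^2(I)$. It vanishes at all the nearby points of $\Mc_n$, once they are put in the slice.

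By Proposition \ref{prop-fredholm}, the first two components of $D_{(\xi,\zeta)}\Phi$ control the variation of $\xi$ up to a finite-dimensional space, and the third then does the same for $\zeta$. So $D_{(\xi,\zeta)}\Phi$ has closed range and finite-dimensional kernel.

Let $\mathcal T$ be the space of the triples $(f,\hat\xi,\hat\zeta)$, with $f\in C_c^\infty(I_0)$, such that $(\hat\mu,\hat\xi,\hat\zeta)\in\ker D\Phi$ for $\hat\mu=f(z)\mu_1$. We will show that $\mathcal T$ is finite-dimensional. Below, $\|f\|$ is the $L^2$ norm.

\step{Second step: estimates of the variations}
At an irreducible end, the invertibility of the extended Hessian gives $\|\hat U_\pm\|_{L^2_1(Y)}\leq C\|f\|$. At a reducible end, $\hat U_\pm=0$. Next,
$$\Gc\hat\xi=0,\qquad L\hat\xi=(0,\gamma(\hat\mu)\Psi)-L\hat U_{\rm ref}.$$
On each end, the right-hand side would vanish if $U$ were equal to $U_\pm$. At an irreducible end it is therefore bounded pointwise by $C|U-U_\pm|(|\hat\mu|+|\hat U_\pm|)$, and at a reducible end it equals $(0,\gamma(\hat\mu)\Psi)$. Its norm in $\Xc_0$ is thus at most $C\|f\|$. By Proposition \ref{prop-fredholm} with $k=1$, on a subspace of $\mathcal T$ of finite codimension we have $\|\hat\xi\|_{\Xc_1}\leq C\|f\|$. For $\hat U=\hat U_{\rm ref}+\hat\xi$, this gives
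$$\|\hat U\|_{\Vc_1}+\sup_t\|\hat U(t)\|_{L^2(Y)}\leq C\|f\| .$$

By \eqref{eq-adj}, the spinor part of $L^*\hat\zeta$ is a sum of products of the types $\hat\mu\phi$, $\hat a\phi$ and $\omega\hat\Psi$. Its form part consists of products $\hat\Psi\phi$. All of them have norm at most $C\|f\|$ in $\Yc_0$. For the last one at a reducible end, this uses that $\hat\Psi$ and $\phi$ have reciprocal weights. In the other cases it follows from the uniform bound in $t$. On a smaller subspace $\mathcal T_0$, still of finite codimension, we therefore also have $\|\hat\zeta\|_{\Yc_1}\leq C\|f\|$.

\step{Third step: conclusion}
The last component of $D\Phi$ gives
$$f\varrho+\hat R_{W_1}=0,\qquad\text{where }W_1=\Dc W+[C_{\mu_0},W]\in\Lg .$$
By \eqref{eq-H1} and the second step, $\|f\|_{H^1}\leq C\|f\|$ on $\mathcal T_0$. Moreover, $f$ determines an element of $\mathcal T_0$. By Rellich's theorem, $\mathcal T_0$ is finite-dimensional, and so is $\mathcal T$.

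Thus $D_\mu\Phi(f\mu_1)$ lies in the range of $D_{(\xi,\zeta)}\Phi$ only for a finite-dimensional space of functions $f$. Theorem \ref{th-app}\,ii) shows that a neighborhood of our point in $\Mc_n$ has a nowhere dense projection.
\end{demo}

\subsection{Proof of Theorem \ref{th-main}}

By Propositions \ref{prop-first} and \ref{prop-next}, the set $\Mc\setminus\bigcap_n\Mc_n$ is negligible in each of the countably many settings of Proposition \ref{prop-settings}. Let $\mu$ be outside the projections of all these sets, and let it satisfy the conclusion of Proposition \ref{prop-nondeg}. Such forms $\mu$ are generic.

Suppose that a connecting orbit with nondegenerate limits is not transverse. It gives a point $(\mu,\xi,\zeta)\in\Mc$ with $\zeta\neq0$. By the choice of $\mu$, this point belongs to every $\Mc_n$, which contradicts Proposition \ref{prop-vanish}. The other trajectories in the theorem are constant or reducible. The constant ones are regular by nondegeneracy, and the reducible ones by Proposition \ref{prop-coker}\,ii). \hfill$\square$

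\section{Further generalizations and open problems}\label{sec-further}

\noindent{\bf Localized perturbations}\\
Fix $\eta$ and a non-empty open set $O\subset Y$, however small. Then, for a generic one-form $\hat\mu$ supported in $\overline O$, every connecting orbit for $\eta-d\hat\mu$ with nondegenerate limits is transverse. To see this, define $\Mc_n$ using only the charts contained in $O$. The proofs of Propositions \ref{prop-first} and \ref{prop-next} then use only variations supported in $\overline O$, and Proposition \ref{prop-vanish} was stated in the form needed.

\medskip
\noindent{\bf Two open problems}\\
When $c=0$ and $b_1(Y)>0$, Theorem \ref{th-main} says nothing about the orbits which tend to the torus of reducibles. A Morse--Bott version would have to deal with the points of this torus where the Dirac operator has a kernel or a multiple eigenvalue. We have also not treated moduli spaces on cobordisms. It would be useful to know whether the chain maps of \cite{KM}, including those counting reducible solutions, can be defined with local perturbations only.

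\appendix
\section{Appendix: a transversality theorem with infinite codimension}

The second part of the following statement is a variant of a theorem of Henry \cite[Chapter 5]{Henry}. We include a proof adapted to smooth parameters.

\begin{theorem}\label{th-app}
Let $E$ and $E'$ be Banach spaces and let $\mu_0$ be a smooth one-form. Let $\Phi$ be a $C^1$ map from a neighborhood of $(\mu_0,\xi_0)$ in $C^k(T^*Y)\times E$ to $E'$, with $\Phi(\mu_0,\xi_0)=0$. Assume that $D_\xi\Phi(\mu_0,\xi_0)$ has closed range and finite-dimensional kernel. Let $\mathcal U$ be a small enough open ball around $\mu_0$, and $\mathcal B$ a small enough closed ball around $\xi_0$.
\begin{itemize}
\item[i)] The projection from $\Phi^{-1}(0)\cap(\mathcal U\times\mathcal B)$ to $\mathcal U$ is a closed map.
\item[ii)] Suppose also that the vectors $D_\mu\Phi(\mu_0,\xi_0)\hat\mu$, with $\hat\mu$ smooth, span an infinite-dimensional space modulo the range of $D_\xi\Phi(\mu_0,\xi_0)$. Then the smooth forms in the image of this projection are nowhere dense in $\Omega^1(Y)$.
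\end{itemize}
\end{theorem}

\begin{demo}
Let $\pi$ be a projection onto the kernel of $D_\xi\Phi$, and let $m$ be its rank. The map $(D_\xi\Phi,\pi)$ is bounded from below. By the mean value inequality, any two zeros in $\mathcal U\times\mathcal B$ satisfy
$$\|\xi-\tilde\xi\|\leq C\big(|\pi(\xi-\tilde\xi)|+\|\mu-\tilde\mu\|\big).$$
So a sequence of zeros whose parameters converge in $\mathcal U$ has a convergent subsequence. This proves i).

For ii), choose smooth forms $\mu_1,\dots,\mu_{m+1}$ whose images are independent modulo the range. The linear map
$$(\sigma,\hat\xi)\longmapsto\Big(\sum_j\sigma_jD_\mu\Phi\,\mu_j+D_\xi\Phi\,\hat\xi,\ \pi\hat\xi\Big)$$
is injective with closed range, so it is bounded from below. Let $\mu\in\mathcal U$ be smooth and put $\mu_\sigma=\mu+\sum_j\sigma_j\mu_j$. If the balls are small enough, any two zeros $(\mu_\sigma,\xi)$ and $(\mu_{\tilde\sigma},\tilde\xi)$ in $\mathcal U\times\mathcal B$ satisfy $|\sigma-\tilde\sigma|\leq C|\pi(\xi-\tilde\xi)|$. The values of $\sigma$ which occur thus form a Lipschitz image of a subset of $\RR^m$, and this has measure zero in $\RR^{m+1}$. So the image of the projection contains no non-empty open subset of $\Omega^1(Y)$. It is closed in $\mathcal U$ by i), which concludes the proof.
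\end{demo}

\end{document}
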